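\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Dfi}{Definition}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Prop}[Lma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bz}{{\bar z}}
\newcommand{\bP}{\vec{\Phi}}
\newcommand{\bX}{\vec{\Xi}}
\newcommand{\bn}{\vec{n}}
\newcommand{\bw}{\vec{w}}
\newcommand{\bv}{\vec{v}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of Rivi\`ere's theorem on tori locally minimizing the conformal volume.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it Rivi\`ere has described the weak immersions of the torus into $S^3$ at which the conformal volume is differentiable and locally minimal for a fixed conformal class. We give a short proof of his theorem. An arbitrary variation is brought back to the conformal class by one small bump, whose cost in area is explicit. The resulting inequality between first variations contains both the Euler--Lagrange equation and its ellipticity. Isothermic tori need no separate treatment, and the hypothesis that the conformal volume is not a multiple of $4\pi$ can be dropped.}

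\medskip

\noindent{\bf Math. Class. 49Q10, 53A05, 53A30, 30C62}

\section{Introduction}

Li and Yau \cite{LY} attach to an immersion $\bP$ of the torus $T^2$ into $S^3$ its {\it conformal volume}
\[
V_c(\bP):=\sup_{\Psi\in G(S^3)}A(\Psi\circ\bP)\ ,
\]
where $A$ is the area and $G(S^3)$ the M\"obius group. This paper is about the local minimizers of $V_c$ among immersions of a given conformal class, which were studied by Rivi\`ere in \cite{Ri3}.

We work in the setting of \cite{Ri3}. A {\it weak immersion} is a Lipschitz map $\bP:T^2\to S^3\subset\R^4$ whose induced metric $g_{\bP}$ is bounded above and below by multiples of a smooth metric, and whose unit normal $\bn$ in $S^3$ belongs to $W^{1,2}$. Such maps have conformal coordinates (\cite{MS}, \cite[chapter 5]{He}, together with uniformization; see also \cite{Ri1}):
\begin{itemize}
\item[(U)] {\it After composition with an orientation preserving bi-Lipschitz homeomorphism from a flat torus $\C/\Lambda$ onto $T^2$, a weak immersion belongs to $X:=W^{1,\infty}\cap W^{2,2}(\C/\Lambda,\R^4)$ and induces a metric $e^{2\la}|dz|^2$ with $\la$ continuous.}
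\end{itemize}
We always parametrize $\bP$ in this way. The $S^3$-valued maps close to $\bP$ in $X$ are weak immersions and form a Banach manifold. The words ``local'' and ``differentiable'' refer to this manifold. Two weak immersions have the {\it same conformal class} if some bi-Lipschitz homeomorphism isotopic to the identity is conformal between their induced metrics.

The mean curvature and the Weingarten form of $\bP$ are
\[
H=\tfrac12\,e^{-2\la}\,\bn\cdot\Delta\bP\qquad\mbox{and}\qquad h^0=h\,dz^2\ ,\quad h=2\,\bn\cdot\bP_{zz}\ .
\]
The holomorphic quadratic forms are the $Q=q\,dz^2$ with $q\in\C$. With the conventions of \cite{Ri3},
\begin{equation}\label{norms}
|Q|_{g_{\bP}}=2\,e^{-2\la}|q|\ ,\qquad \Re\langle Q,h^0\rangle_{g_{\bP}}=4\,e^{-4\la}\,\Re(q\,\bar h)\ .
\end{equation}

\begin{Dfi}
We call $\bP$ an elliptic conformally constrained minimal surface if, for some holomorphic quadratic form $Q$,
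\begin{equation}\label{ell}
H=\Re\langle Q,h^0\rangle_{g_{\bP}}\qquad\mbox{and}\qquad 2\,|Q|_{g_{\bP}}\le1\quad\mbox{on }T^2\ .
\end{equation}
\end{Dfi}

\begin{Dfi}
We say that $\bP$ locally minimizes the conformal volume in its conformal class if every $\bX$ of this class close enough to $\bP$ satisfies
\begin{equation}\label{min}
A(\bP)=V_c(\bP)\le V_c(\bX)\ .
\end{equation}
\end{Dfi}

The equality in (\ref{min}) fixes the position of $\bP$ in its M\"obius orbit. It is the convention of \cite{Ri3} (see the beginning of section 6, and section 7, there). We check in the appendix that this position can always be reached when $V_c(\bP)\notin4\pi\N$.

The following is the main theorem of \cite{Ri3} (theorem 3), where it is proved under the additional assumption $V_c(\bP)\notin4\pi\N$.

\begin{Th}\label{main}
Let $\bP:T^2\to S^3$ be a weak immersion which locally minimizes the conformal volume in its conformal class, and at which $V_c$ is differentiable. Then at least one of the following holds.
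\begin{itemize}
\item[i)] $\bP$ is minimal.
\item[ii)] $\bP(T^2)$ is congruent to a flat CMC torus $r\,S^1\times\sqrt{1-r^2}\,S^1$, $0<r<1$.
\item[iii)] For some $\Psi\in G(S^3)$ which is not an isometry, $\bP$ is critical for the area under the constraint that $A(\Psi\circ\bP)$ stays constant.
\item[iv)] $\bP$ is an elliptic conformally constrained minimal surface.
\end{itemize}
More precisely, either iv) holds, or $A$ and $A(\Psi\circ\cdot)$ have the same differential at $\bP$ for some $\Psi\in G(S^3)$ which is not an isometry.\hfill$\Box$
\end{Th}

The only earlier proof that we know is the one in \cite{Ri3}. It first obtains the form $Q$ from the multiplier rule of \cite{Ri2}. This rule is delicate at {\it isothermic} immersions, where the conformal class constraint degenerates (for the other immersions see \cite{BPP}, \cite{Ri1}). The isothermic solutions are then classified, by means of a regularity theory in Lorentz spaces, unique continuation and a reduction to ODEs. For the other solutions, the bound on $Q$ comes from the constrained second variation of the area, evaluated along families given by the implicit function theorem, with third order remainder estimates.

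None of these steps is needed below. Let $K(\bw)\in\C$ be the first variation of the conformal class in an {\it arbitrary} direction $\bw$. A small normal bump of height function $b$ adds $db^2$ to the metric, to leading order. By choosing its size and its orientation we can therefore move the conformal class in any direction, whether or not $\bP$ is isothermic. Cancelling $K(\bw)$ by a thin bump at a point $x_0$ costs an area as close as we wish to $2e^{2\la(x_0)}|K(\bw)|$. Outside cases i) and iii), minimality then gives
\begin{equation}\label{key}
|dA(\bw)|\le 2\,\big(\min e^{2\la}\big)\,|K(\bw)|\qquad\mbox{for all }\bw\ .
\end{equation}
By linear algebra, this one inequality yields both halves of (\ref{ell}).

Several ingredients have earlier sources. The thin bumps along a frozen normal vector, the comparison of the area with that of nearby M\"obius images, and the use of differentiability to reach case iii) all appear in \cite{Ri3}. There the bump is the variation to be tested and other fields restore the conformal class; we exchange these two roles. Prescribing a conformal class by a normal deformation and Brouwer's theorem is Garsia's idea \cite{Ga}, itself inspired by Nash \cite{Na}. Second order corrections of the class at isothermic immersions are used by Kuwert and Sch\"atzle \cite{KS} and in \cite{Ri2}. Superposing an ordinary variation and a concentrated one is the classical device of needle variations.

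Section 2 sets up $dA$ and $K$. Section 3 is the only place where the differentiability of $V_c$ enters the proof. The bump is built in section 4, and theorem~\ref{main} is proved in section 5. The appendix is not needed for that proof. It shows that when $V_c(\bP)\notin4\pi\N$ the supremum defining $V_c(\bP)$ is attained, and directional differentiability of $V_c$ is enough.

\section{The area and the conformal class to first order.}

\subsection{Preliminaries.}

We identify $T^2$ with $\C/\Lambda$, scaled to have area $1$. Integrals and norms are taken for the flat metric, and the dot product is extended bilinearly to $\C^4$. Let $\Pi(y):=y/|y|$. Composition with $\Pi$ is a smooth map from a neighborhood of $\bP$ in the Banach algebra $X$ into $X$. Its differential at $\bP$ is the identity on the space of variations
\[
X_{\bP}:=\{\bw\in X\ ;\ \bw\cdot\bP=0\}\ .
\]
Note that $e^{2\la}=|\nabla\bP|^2/2$ is in $W^{1,2}$. Differentiating $|\bP|^2=1$, $\bP_z\cdot\bP_z=0$ and $\bP_z\cdot\bP_\bz=e^{2\la}/2$ gives, almost everywhere,
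\[
\Delta\bP=2\,e^{2\la}(H\bn-\bP)\ ,\qquad 2\,\p_z(e^{-2\la}\bP_z)=e^{-2\la}\,h\,\bn\ .
\]
For $\bw\in X_{\bP}$ we may thus integrate by parts in the first variation of the area and in the following definition of $K$:
\begin{equation}\label{first}
\begin{aligned}
dA(\bw)&=\int\nabla\bP\cdot\nabla\bw=-2\int e^{2\la}\,H\ \bn\cdot\bw\ ,\\
K(\bw)&:=2\int e^{-2\la}\,\bP_\bz\cdot\bw_\bz=-\int e^{-2\la}\,\bar h\ \bn\cdot\bw\ .
\end{aligned}
\end{equation}
For every smooth $\bv:T^2\to\R^4$ we have the test field
\begin{equation}\label{test}
\bw=\bv-(\bv\cdot\bP)\,\bP\in X_{\bP}\ ,\qquad\mbox{for which}\quad\bn\cdot\bw=\bn\cdot\bv\ .
\end{equation}

\subsection{A coordinate for the conformal class.}

Let $\bX$ be a weak immersion close to $\bP$ and put $k:=g_{\bX}-g_{\bP}$. Write $g_{\bX}=e^{2\nu}|dz+\mu\,d\bz|^2$; we may assume $|\mu|\le1/2$. Evaluating this metric on $\p_z$ and $\p_\bz$ gives
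\[
e^{2\nu}\mu=k(\p_\bz,\p_\bz)\ ,\qquad e^{2\nu}(1+|\mu|^2)=e^{2\la}+2\,k(\p_z,\p_\bz)\ .
\]
The area density of $\bX$ is $J_{\bX}=e^{2\nu}(1-|\mu|^2)$. Hence, pointwise,
\begin{equation}\label{lin}
\mu=e^{-2\la}\,k(\p_\bz,\p_\bz)+O(|k|^2)\ ,\qquad J_{\bX}-J_{\bP}=2\,k(\p_z,\p_\bz)+O(|k|^2)\ .
\end{equation}

By (U) there is an orientation preserving bi-Lipschitz conformal map from $(T^2,g_{\bX})$ onto a flat torus. Its lift $f:\C\to\C$ is the sum of a periodic function and of a linear map $\alpha z+\beta\bz$ with $|\alpha|>|\beta|$. Dividing by $\alpha$ we get
\begin{equation}\label{belt}
f_\bz=\mu\,f_z\ ,\qquad f(z)=z+\kappa\,\bz+u(z)\ ,\qquad\kappa\in\C\ ,\quad u\ \mbox{ $\Lambda$-periodic}\ .
\end{equation}
If $\kappa=0$, then $f$ descends to a homeomorphism of $T^2$ which is homotopic, hence isotopic, to the identity. In that case {\it $\bX$ has the same conformal class as $\bP$}. The next lemma is the classical $L^2$ estimate for the Beltrami equation.

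\begin{Lm}\label{lm-kappa}
The number $\kappa=\kappa(\bX)$ depends only on $\mu$, and is continuous under almost everywhere convergence of $\mu$. Moreover
\[
\Big|\kappa-\int\mu\Big|\le2\,\|\mu\|_2^2\ .
\]
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-kappa}.} Let $(\mu,f,\kappa)$ and $(\mu',f',\kappa')$ satisfy (\ref{belt}) and set $v=f-f'$. For a periodic Lipschitz function $u$ one has $\int u_\bz=0$ and $\|u_\bz\|_2=\|u_z\|_2$. Therefore $\|v_\bz\|_2^2=|\kappa-\kappa'|^2+\|v_z\|_2^2$. Since $v_\bz=(\mu-\mu')f_z+\mu'v_z$ and $|\mu'|\le1/2$, it follows that
\[
\max\big\{|\kappa-\kappa'|\,,\,\|v_z\|_2\big\}\le\|v_\bz\|_2\le2\,\|(\mu-\mu')f_z\|_2\ .
\]
This gives uniqueness and, by dominated convergence, continuity. For $\mu=0$ and $f=z$ it gives $\|f'_z-1\|_2\le2\|\mu'\|_2$. As $\kappa'=\int f'_\bz=\int\mu'f'_z$, the estimate follows from the Cauchy--Schwarz inequality.\hfill$\Box$

\section{M\"obius images which almost realize the conformal volume.}

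Up to an isometry applied afterwards, every element of $G(S^3)$ is one of the maps $\Psi_a(y)=(1-|a|^2)\frac{y-a}{|y-a|^2}-a$, with $a$ in the open unit ball $B^4$. The map $\Psi_a$ is an isometry only for $a=0$. Thus $V_c=\sup_{a\in B^4}A_a$, where
\[
A_a(\bX):=A(\Psi_a\circ\bX)=\int\rho_a(\bX)\,J_{\bX}\ ,\qquad\rho_a(y):=\frac{(1-|a|^2)^2}{|y-a|^4}\ .
\]
We write $dA_a$ for the differential of $A_a$ at $\bP$. The following lemma is a variant of the usual envelope argument for the derivative of a supremum.

\begin{Lm}\label{lm-mob}
Assume that $A(\bP)=V_c(\bP)$ and that $V_c$ is differentiable at $\bP$. Let $\bX_j$ be weak immersions converging to $\bP$ in $X$, and let $a_j\in B^4$ converge to $a\in\overline{B^4}$, with
\begin{equation}\label{almost}
\liminf_{j\to\infty}A_{a_j}(\bX_j)\ge A(\bP)\ .
\end{equation}
If $|a|<1$, then $dA_a=dA$. If $|a|=1$, then $\bP$ is minimal.
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-mob}.} Since $V_c\ge A$ with equality at $\bP$, the differential of $V_c$ at $\bP$ is $dA$. Let $\bw\in X_{\bP}$. If $|a|=1$, assume that $\bw$ vanishes near $\bP^{-1}(a)$ and set $dA_a(\bw):=0$. Consider
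\[
\phi_j(s):=A_{a_j}\big(\Pi(\bX_j+s\bw)\big)-A_{a_j}(\bX_j)\ .
\]
This is an integral over $\supp\bw$. On a neighborhood of $\bP(\supp\bw)$ the functions $\rho_{a_j}$ converge in $C^2$ to $\rho_a$, which is zero there if $|a|=1$. Hence $\phi_j'(0)\to dA_a(\bw)$, and $\phi_j''$ is uniformly bounded near $s=0$ for large $j$.

Choose positive numbers $s_j$ tending to $0$ so slowly that $\|\bX_j-\bP\|_X=o(s_j)$ and $A_{a_j}(\bX_j)\ge A(\bP)-o(s_j)$. Then $\Pi(\bX_j+s_j\bw)=\bP+s_j\bw+o(s_j)$ in $X$, and so
\begin{align*}
A(\bP)+s_j\,dA(\bw)+o(s_j)&=V_c\big(\Pi(\bX_j+s_j\bw)\big)\ge A_{a_j}(\bX_j)+\phi_j(s_j)\\
&\ge A(\bP)+s_j\,dA_a(\bw)-o(s_j)\ .
\end{align*}
Applying this to $\pm\bw$ we get $dA(\bw)=dA_a(\bw)$, which settles the case $|a|<1$.

If $|a|=1$, then (\ref{first}) and (\ref{test}) give $H=0$ almost everywhere outside the closed set $\bP^{-1}(a)$. This set is negligible, because $\nabla\bP$ vanishes almost everywhere on it while $|\nabla\bP|^2=2e^{2\la}$. So $\bP$ is minimal.\hfill$\Box$

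\section{Restoring the conformal class with a single bump.}

Denote by $D_r(x_0)$ the flat disc of center $x_0$ and radius $r$. A function $F\in W^{1,1}(T^2)$ is differentiable in the $L^1$ sense at almost every point $x_0$ (see \cite[section 6.1]{EG}), and in particular $\int_{D_r(x_0)}|F-F(x_0)|=O(r^3)$ as $r\to0$. Hence almost every $x_0$ is {\it good}, in the sense that $\bn_0:=\bn(x_0)$ satisfies
\begin{equation}\label{good}
|\bn_0|=1\ ,\qquad\bn_0\cdot\bP(x_0)=0\ ,\qquad\int_{D_r(x_0)}|\bn-\bn_0|=O(r^3)\ .
\end{equation}

\begin{Lm}\label{lm-bump}
Let $\bP$ be any weak immersion, $x_0$ a good point, $\bw\in X_{\bP}$ and $\gamma>1$. For small $t>0$ there are weak immersions $\bX_t$ in the conformal class of $\bP$ such that
\begin{equation}\label{size}
\|\bX_t-\bP\|_X=O(t)\ ,\qquad\|\bX_t-\bP\|_1+\|J_{\bX_t}-J_{\bP}\|_1=O(t^6)
\end{equation}
and
\begin{equation}\label{cost}
A(\bX_t)=A(\bP)+t^6\Big[dA(\bw)+2\gamma\,e^{2\la(x_0)}|K(\bw)|\Big]+o(t^6)\ .
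\end{equation}
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-bump}.} We take $x_0$ as the origin of the coordinate $z=x_1+ix_2$.

\medskip
\noindent{\it Step 1: the bump.} Let $\varphi\in C^\infty_c(\R)$ be real, even and not identically zero. Let $\chi(z)=c_0\,\varphi(Lx_1)\,\varphi(x_2)$, where $L>1$ is given by $(L^2+1)/(L^2-1)=\gamma$. Then $\int\chi_{x_1}^2=L^2\int\chi_{x_2}^2$ and $\int\chi_{x_1}\chi_{x_2}=0$. For a suitable $c_0>0$ we therefore have
\[
\int_\C(\chi_\bz)^2=1\ ,\qquad\int_\C|\chi_\bz|^2=\gamma\ .
\]
Put $\zeta_0:=-e^{2\la(x_0)}K(\bw)$ and let $\zeta$ range over the disc $B:=\{|\zeta-\zeta_0|\le1\}\subset\C$. All the estimates below are uniform in $\zeta\in B$ as $t\to0$. Define $b:=0$ if $\zeta=0$, and otherwise
\[
b(z):=t^3\,|\sigma|\ \chi\Big(\frac{z}{t^2\sigma}\Big)\ ,\qquad\mbox{where }\sigma^2=\zeta\ .
\]
The choice of the root $\sigma$ does not matter, since $\chi$ is even. For fixed $t$ and $z\ne0$, both $b(z)$ and $\nabla b(z)$ are continuous in $\zeta$; at $\zeta=0$ this is because the support shrinks to the origin. The function $b$ is supported in a disc $D:=D_{Ct^2}(x_0)$, so we may view it as a function on $T^2$. A change of variables gives
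\begin{equation}\label{b1}
\|b\|_\infty=O(t^3)\ ,\qquad\|\nabla b\|_\infty+\|\nabla^2b\|_2=O(t)\ ,
\end{equation}
\begin{equation}\label{b2}
\int(b_\bz)^2=t^6\,\zeta\ ,\qquad\int|b_\bz|^2=t^6\,\gamma\,|\zeta|\ .
\end{equation}
Set
\[
\bX=\bX_{t,\zeta}:=\Pi\big(\bP+t^6\,\bw+b\,\bn_0\big)\ .
\]
By (\ref{b1}) and $|D|=O(t^4)$ we have $\|\bX-\bP\|_X=O(t)$ and $\|\bX-\bP\|_1=O(t^6)$. In particular $\bX$ is a weak immersion for small $t$.

\medskip
\noindent{\it Step 2: the induced metric.} Outside $D$ we have $d\bX=d\bP+t^6\,d\bw+O(t^{12})$, because $\bw\cdot\bP=0$. On $D$ the argument of $\Pi$ is $\bP+O(t^3)$, and $\bn_0\cdot\bP=O(t^2)$ by (\ref{good}). Hence on $D$
\[
d\bX=d\bP+\big(\bn_0-(\bn_0\cdot\bP)\,\bP\big)\,db+O(t^3)=d\bP+\bn_0\,db+O(t^3)\ .
\]
Since $\bn_0\cdot d\bP=(\bn_0-\bn)\cdot d\bP$, the quadratic form $k=g_{\bX}-g_{\bP}$ is
\begin{equation}\label{k}
k=2\,t^6\,d\bP\cdot d\bw+db^2+R\ ,\qquad|R|\le C\,t^{12}+C\,\big(t^3+t\,|\bn-\bn_0|\big)\,{\mathbf 1}_D\ .
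\end{equation}
By (\ref{good}), $\|R\|_1=O(t^7)$. With (\ref{b2}) this gives $\|k\|_1=O(t^6)$. As $\|k\|_\infty=O(t)$, we also get $\|k\|_2^2=O(t^7)$.

We now insert (\ref{k}) in (\ref{lin}), integrate, and use (\ref{b2}), lemma~\ref{lm-kappa} and the continuity of $\la$. We find $\|J_{\bX}-J_{\bP}\|_1=O(t^6)$ and
\begin{align}
A(\bX_{t,\zeta})&=A(\bP)+t^6\big[dA(\bw)+2\gamma\,|\zeta|\big]+O(t^7)\ ,\label{expA}\\
\kappa(\bX_{t,\zeta})&=t^6\big[K(\bw)+e^{-2\la(x_0)}\zeta\big]+o(t^6)\ .\label{expK}
\end{align}

\medskip
\noindent{\it Step 3: the choice of $\zeta$.} For fixed $t$ the map
\[
B\ni\zeta\longmapsto\zeta-t^{-6}\,e^{2\la(x_0)}\,\kappa(\bX_{t,\zeta})
\]
is continuous, by step 1 and lemma~\ref{lm-kappa}. By (\ref{expK}) it converges uniformly to the constant $\zeta_0$ as $t\to0$. For small $t$ it therefore sends $B$ into itself, and Brouwer's theorem provides a fixed point $\zeta_t$, with $\zeta_t\to\zeta_0$. The immersion $\bX_t:=\bX_{t,\zeta_t}$ has $\kappa(\bX_t)=0$, so it lies in the conformal class of $\bP$. The bounds (\ref{size}) were obtained above, and (\ref{cost}) follows from (\ref{expA}).\hfill$\Box$

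\section{Proof of theorem~\ref{main}.}

If $\bP$ is minimal, then iv) holds with $Q=0$. If $dA_a=dA$ for some $a\in B^4\setminus\{0\}$, then the area is stationary along every variation which keeps $A(\Psi_a\circ\cdot)$ constant, and iii) holds in its precise form. We assume that neither is the case, and we prove iv).

Fix $\bw\in X_{\bP}$, a good point $x_0$ and $\gamma>1$, and let $\bX_t$ be given by lemma~\ref{lm-bump}. By (\ref{min}), $V_c(\bX_t)\ge A(\bP)$ for small $t$. So there are $a_t\in B^4$ with
\[
A_{a_t}(\bX_t)\ge A(\bP)-t^7\ge A_{a_t}(\bP)-t^7\ .
\]
By lemma~\ref{lm-mob} and our assumption, $0$ is the only limit point of $a_t$ as $t\to0$. Hence $\rho_{a_t}\to1$ in $C^1(S^3)$, and (\ref{size}) gives
\begin{align*}
-t^7&\le A_{a_t}(\bX_t)-A_{a_t}(\bP)\\
&=\int\rho_{a_t}(\bX_t)\,\big(J_{\bX_t}-J_{\bP}\big)+\int\big(\rho_{a_t}(\bX_t)-\rho_{a_t}(\bP)\big)\,J_{\bP}\\
&=A(\bX_t)-A(\bP)+o(t^6)\ .
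\end{align*}
Comparing with (\ref{cost}) we obtain
\[
dA(\bw)+2\gamma\,e^{2\la(x_0)}|K(\bw)|\ge0\ .
\]
We apply this to $\pm\bw$, let $\gamma\to1$, and let the good point $x_0$ tend to a minimum point of $\la$. This proves (\ref{key}).

Put $m:=\min e^{2\la}$. By (\ref{key}), $dA$ is the composition of $K$ with a real linear form of norm at most $2m$ on the real subspace $K(X_{\bP})$ of $\C$. Whatever the dimension of this subspace, there is thus $c\in\C$ with
\[
|c|\le m\qquad\mbox{and}\qquad dA(\bw)=2\,\Re\big(c\,K(\bw)\big)\quad\mbox{for all }\bw\in X_{\bP}\ .
\]
By (\ref{first}) and (\ref{test}), this means that $H=e^{-4\la}\,\Re(c\,\bar h)$ almost everywhere. In view of (\ref{norms}), the holomorphic quadratic form $Q:=\frac c4\,dz^2$ satisfies
\[
H=\Re\langle Q,h^0\rangle_{g_{\bP}}\qquad\mbox{and}\qquad2\,|Q|_{g_{\bP}}=|c|\,e^{-2\la}\le1\ .
\]
This is iv), and theorem~\ref{main} is proved.\hfill$\Box$

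\appendix
\section{Appendix}

\subsection{M\"obius transformations which degenerate.}

The second inequality of the next lemma goes back to \cite{LY} for smooth immersions.

\begin{Lma}\label{lm-bdry}
Let $\bP$ be a weak immersion and $p\in S^3$. The number $N$ of points of $\bP^{-1}(p)$ is finite. If weak immersions $\bX_j$ converge to $\bP$ in $W^{1,\infty}$ and if $a_j\in B^4$ converge to $p$, then
\[
\limsup_{j\to\infty}A_{a_j}(\bX_j)\le4\pi N\le V_c(\bP)\ .
\]
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lm-bdry}.} We claim that, for every $x_0$,
\begin{equation}\label{ratio}
\frac{|\bP(x)-\bP(y)|}{|x-y|}\longrightarrow e^{\la(x_0)}\qquad\mbox{as }x,y\to x_0\ ,\ x\ne y\ .
\end{equation}
Take a sequence of such pairs and set $\delta=|x-y|$. The maps $z\mapsto(\bP(x+\delta z)-\bP(x))/\delta$ are uniformly Lipschitz on $\{|z|<2\}$, and their Hessians tend to $0$ in $L^2$. A subsequence converges, uniformly and in $W^{1,2}$, to a linear map. This map induces the metric $e^{2\la(x_0)}|dz|^2$. Evaluating at $z=(y-x)/\delta$ proves (\ref{ratio}). In particular $\bP^{-1}(p)$ is discrete, hence finite.

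For $y,p'\in S^3$ and $0<r<1$ we have $|y-rp'|^2=(1-r)^2+r|y-p'|^2$. Thus $\rho_{rp'}(y)=P_r(|y-p'|)$, where $P_r$ is the decreasing function
\[
P_r(s):=\frac{(1-r^2)^2}{((1-r)^2+rs^2)^2}\ ,\qquad\mbox{and}\qquad\int_\C P_r(\ell|z|)=\frac{\pi(1+r)^2}{r\,\ell^2}\quad(\ell>0)\ .
\]
As $r\to1$ this integral tends to $4\pi/\ell^2$, and the contribution of the complement of any disc centered at $0$ tends to $0$.

Fix $0<\eta<1$. For $x_0\in\bP^{-1}(p)$ put $\ell_\pm:=(1\pm\eta)\,e^{\la(x_0)}$. By (\ref{ratio}) there is a disc $D$ centered at $x_0$ on which $\bX=\bP$, and also $\bX=\bX_j$ for large $j$, satisfies
\[
\ell_-|x-y|\le|\bX(x)-\bX(y)|\le\ell_+|x-y|\ ,\qquad\ell_-^2\le J_{\bX}\le\ell_+^2\ .
\]
We take these $N$ discs disjoint. The contribution of $D$ to $A_{rp}(\bP)$ is at least $\ell_-^2\int_DP_r(\ell_+|x-x_0|)$, which tends to $4\pi\ell_-^2/\ell_+^2$ as $r\to1$. Summing over the discs and letting $\eta\to0$ gives $4\pi N\le V_c(\bP)$.

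For the other inequality write $a_j=r_jp_j$ with $r_j=|a_j|$. Kirszbraun's theorem \cite{Ki} states that a Lipschitz map from a subset of $\R^4$ into $\R^2$ extends to $\R^4$ with the same Lipschitz constant. Apply it to the inverse of $\bX_j|_D$, and let $z_j$ be the value of the extension at $p_j$. Then $|\bX_j(x)-p_j|\ge\ell_-|x-z_j|$ on $D$. So $D$ contributes to $A_{a_j}(\bX_j)$ at most $\ell_+^2\int_\C P_{r_j}(\ell_-|z|)$, which tends to $4\pi\ell_+^2/\ell_-^2$. Outside the discs, $\rho_{a_j}(\bX_j)\to0$ uniformly. We conclude by summing and letting $\eta\to0$.\hfill$\Box$

\subsection{Two consequences of the hypothesis $V_c(\bP)\notin4\pi\N$.}

\begin{Prop}\label{pr-app}
Let $\bP$ be a weak immersion with $V_c(\bP)\notin4\pi\N$.
\begin{itemize}
\item[a)] There is $\Psi\in G(S^3)$ such that $A(\Psi\circ\bP)=V_c(\bP)$.
\item[b)] Theorem~\ref{main} remains true for $\bP$ if, instead of differentiability, one only assumes that $s\mapsto V_c(\Pi(\bP+s\bw))$ has a derivative at $0$ for each $\bw\in X_{\bP}$.
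\end{itemize}
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-app}.} Suppose that $\bX_j\to\bP$ in $X$, that $a_j\to a$, and that $\liminf A_{a_j}(\bX_j)\ge V_c(\bP)$. If $|a|=1$, lemma~\ref{lm-bdry} gives $V_c(\bP)=4\pi N$, which is excluded. So $|a|<1$, and $A_a(\bP)=V_c(\bP)$ by continuity. Taking $\bX_j=\bP$ and a convergent maximizing sequence $a_j$ proves a).

If moreover $A(\bP)=V_c(\bP)$, then $V_c-A$ and $V_c-A_a$ are both nonnegative and vanish at $\bP$. Under the assumption of b), the derivative of $V_c$ in the direction $\bw$ is thus equal both to $dA(\bw)$ and to $dA_a(\bw)$. So the conclusion of lemma~\ref{lm-mob} still holds, and section 5 applies without change.\hfill$\Box$

\end{document}
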